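\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Conj}{Conjecture}
\newtheorem*{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{rk}[Thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hc}{h^{\mathrm{Col}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[The rational case of Colmez's conjecture]{Faltings heights of CM abelian varieties:\\ the rational case of Colmez's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
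Colmez's conjecture expresses the Faltings height of a CM abelian variety as a linear combination of logarithmic derivatives of Artin $L$-series. We prove it whenever the coefficients of the non-abelian $L$-series in this combination are rational. As a consequence the conjecture holds in every dimension $g\le 7$, except possibly for five explicit Galois groups, and in every prime dimension, except possibly for one metacyclic family. In all these dimensions it therefore holds unconditionally for $100\%$ of CM fields. It also holds whenever the Galois group is a Weyl group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{CM field} is a totally imaginary quadratic extension $E$ of a totally real number field $F$. Put $g=[F:\Q]$, let $I_E$ be the set of embeddings of $E$ into $\Qb\subset\C$, and let $c$ denote complex conjugation. A \emph{CM type} of $E$ is a set $\Phi\subset I_E$ with $I_E=\Phi\sqcup c\Phi$. Throughout, $L$ is the normal closure of $E$ and $G=\Gal(L/\Q)$. The element $c$ is central in $G$.

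Let $A$ be an abelian variety with complex multiplication by $\mathcal O_E$ of type $\Phi$. Over a large enough number field $K$ it has good reduction everywhere, and the invariant $g$-forms on its N\'eron model have a generator $\omega$. Its \emph{Faltings height}
\[
h(\Phi)=-\frac1{2[K:\Q]}\sum_{\tau:K\to\C}\log\Big|\int_{A^\tau(\C)}\omega^\tau\wedge\overline{\omega^\tau}\Big|
\]
depends only on $(E,\Phi)$, as Colmez \cite{Col} showed. He attached to $\Phi$ the class function
\begin{equation}\label{adef}
a_\Phi(\sigma)=\frac1{|G|}\sum_{\tau\in G}|\tau\Phi\cap\sigma\tau\Phi|=\sum_\chi m_\chi\,\chi(\sigma),
\end{equation}
where $\chi$ runs over the irreducible characters of $G$. Let $f_\chi$ be the Artin conductor of $\chi$.

\begin{Conj}[Colmez \cite{Col}]
For every CM type $\Phi$,
\begin{equation}\label{conj}
h(\Phi)=-\sum_\chi m_\chi\Big(\frac{L'}{L}(0,\chi)+\frac12\log f_\chi\Big).
\end{equation}
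\end{Conj}

We say that the conjecture holds \emph{for $E$} if it holds for all CM types of $E$. For $g=1$ it is the Chowla--Selberg formula. The following three general results are known. Here $\varepsilon$ is the quadratic character of $E/F$, and $D_E,D_F$ are the absolute values of the discriminants.

\begin{Thm}[Known results]\label{known}\leavevmode
\begin{enumerate}
\item {\rm(Colmez \cite[Th\'eor\`eme 0.3]{Col}; see also \cite[\S9]{AGHM}.)} Let $\Phi_i$ be finitely many CM types of arbitrary CM fields and let $r_i\in\Q$. If $\sum r_ia_{\Phi_i}=0$ as a function on $\Gal(\Qb/\Q)$, then $\sum r_ih(\Phi_i)=0$.
\item {\rm(Colmez \cite{Col}, Obus \cite{Obus}.)} The conjecture holds for $E$ if $E/\Q$ is abelian.
\item {\rm(Andreatta, Goren, Howard and Madapusi Pera \cite{AGHM}; Yuan and Zhang \cite{YZ}.)} For every $E$, the average of $h(\Phi)$ over the $2^g$ CM types equals
\begin{equation}\label{Zdef}
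Z(E):=-\frac12\frac{L'}{L}(0,\varepsilon)-\frac14\log\frac{D_E}{D_F}-\frac g2\log2\pi .
\end{equation}
\end{enumerate}
\end{Thm}

The first non-abelian cases of \eqref{conj}, for certain quartic fields, are due to Yang \cite{Yang}. Further cases were later extracted from the averaged formula (iii). Barquero-Sanchez and Masri \cite{BM} treated the fields for which $G$ permutes the CM types transitively. Yang and Yin \cite{YY} treated the types of signature $(g-1,1)$ on fields $E=kF$ with $k$ imaginary quadratic. Together with (ii), these results cover $g\le3$. For $E=kF$, Parenti \cite{Par1,Par2} reduced the conjecture to signature $(g-2,2)$, which yields it when the Galois group of $F$ is doubly transitive. Barquero-Sanchez, Masri and Thorne \cite{BMT} showed that the conjecture holds for $100\%$ of the CM fields of a given degree, assuming a weak form of the upper bound in Malle's conjecture.

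Each of these deductions is tailored to a particular Galois action, which suggests the following question.

\begin{Prob}
Determine all CM types for which \eqref{conj} is a linear consequence of the identities in Theorem \ref{known}.
\end{Prob}

We solve this problem in Theorem \ref{rational} below. The answer covers far more than the cases just listed. In small dimension very little is left.

\begin{Thm}\label{small}
Colmez's conjecture holds for every CM field $E$ of degree $2g\le14$, except possibly when the action of $G$ on $I_E$ is one of the five in the following table.
\begin{center}
\upshape\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
$g$ & $G$ & $I_E$ is the vertex set of a regular & character field\\ \hline\hline
$4$ & dihedral of order $16$ & $8$-gon & $\Q(\sqrt2)$\\ \hline
$5$ & dihedral of order $20$ & $10$-gon & $\Q(\sqrt5)$\\ \hline
$6$ & dihedral of order $24$ & $12$-gon & $\Q(\sqrt3)$\\ \hline
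$6$ & $\mathfrak A_5\times C_2$ & icosahedron & $\Q(\sqrt5)$\\ \hline
$7$ & dihedral of order $28$ & $14$-gon & $\Q(\cos\frac{2\pi}7)$\\ \hline
\end{tabular}
\end{center}
\end{Thm}

The last column refers to the reflection representation of $G$. For the next result, which is valid in any dimension, let $\Gamma\subseteq\mathfrak S_g$ be the Galois group of the normal closure of $F$, acting on the embeddings of $F$.

\begin{Thm}\label{large}
Colmez's conjecture holds for $E$ in each of the following cases.
\begin{enumerate}
\item For each $\sigma\in G$, every generator of $\langle\sigma\rangle$ is conjugate to $\sigma$ or to $\sigma^{-1}$. This includes all Weyl groups and their quotients.
\item $\Gamma$ is doubly transitive, and either $g\not\equiv2\pmod4$ or $g-1$ is a square.
\item $\Gamma$ is triply transitive.
\item $g=p$ is prime, unless $E$ contains an imaginary quadratic field and $\Gamma$ is a subgroup $C_p\rtimes C_d$ of $\mathrm{AGL}_1(\mathbb F_p)$ with $1<d<p-1$.
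\end{enumerate}
\end{Thm}

The fields omitted in Theorems \ref{small} and \ref{large}(iv) are special enough to be counted. So in these degrees no hypothesis on the total number of fields is needed.

\begin{Thm}\label{count}
Suppose that $g\le7$ or that $g$ is prime, and let $\epsilon>0$. For large $X$ there are $\gg_gX$ CM fields of degree $2g$ with $D_E\le X$, and Colmez's conjecture holds for all but $O_{g,\epsilon}(X^{1/2+\epsilon})$ of them.
\end{Thm}

These theorems are proved in Sections \ref{sec:small}, \ref{sec:large} and \ref{sec:count}, after preliminaries in Section \ref{sec:prelim} and an explicit example in Section \ref{sec:example}. All of them rest on the following general result.

\begin{Thm}\label{rational}
Suppose that in \eqref{adef} the coefficient $m_\chi$ is rational for every $\chi$ of degree greater than one. Then \eqref{conj} holds. For every other CM type, \eqref{conj} is not a linear combination of abelian and averaged instances of the conjecture.
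\end{Thm}

A more precise version (Theorem \ref{general}) is proved in Section \ref{sec:general}. The proof has three steps:
\begin{itemize}
\item Split the odd part of $a_\Phi$ into its abelian and non-abelian components.
\item Write the abelian component in terms of CM types of an abelian field.
\item Write the non-abelian component, by Artin induction, in terms of averages over the CM types of \emph{all} the CM subfields of $L$.
\end{itemize}

All the arithmetic geometry that we use is contained in Theorem \ref{known}. Artin induction for rational characters is a classical device, familiar from Stark's conjecture \cite{Tate}, and we use it in the form given by Charlton, Medvedovsky and Moree \cite{CMM}. Yoshida \cite{Yos} singled out rational-valued characters in his conjectures on CM periods modulo algebraic numbers, and to our recollection he relates them to quadratic characters by the same device. What we add is the exact criterion for individual CM types, and the classification and counting results drawn from it. We do not prove the full conjecture. By Theorem \ref{rational}, every remaining case needs an identity independent of those in Theorem \ref{known}.

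\section{Preliminaries}\label{sec:prelim}

\subsection{The odd representation of a CM field}\label{sec:odd}
Call a function $u$ on $I_E$, or on $G$, \emph{odd} if $u(cx)=-u(x)$ for all $x$. Let $V_E$ be the $g$-dimensional $\Q[G]$-module of odd functions $I_E\to\Q$, and let $\chi_E$ be its character. We give $V_E\otimes\C$ the invariant inner product $\langle u,v\rangle=\frac12\sum_xu(x)\overline{v(x)}$.

For $x\in I_E$ put $e_x=\one_x-\one_{cx}$. Choosing one $x$ in each pair $\{x,cx\}$ gives an orthonormal basis $e_1,\dots,e_g$. In this basis $G$ acts faithfully by signed permutation matrices, and the underlying permutation group is $\Gamma$. The CM types correspond bijectively to the vectors $\pm e_1\pm\dots\pm e_g$, via $\Phi\mapsto s_\Phi=\one_\Phi-\one_{c\Phi}$.

Since $\langle\sigma s_\Phi,s_\Phi\rangle=2|\Phi\cap\sigma\Phi|-g$, the function $b_\Phi:=2a_\Phi-g$ is given by
\begin{equation}\label{bdef}
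b_\Phi(\sigma)=\frac1{|G|}\sum_{\tau\in G}\langle\tau^{-1}\sigma\tau s_\Phi,s_\Phi\rangle .
\end{equation}
It is an odd $\Q$-valued class function with $b_\Phi(\sigma^{-1})=b_\Phi(\sigma)$ and $b_\Phi(1)=g$.

\begin{Lem}\label{basic}
Let $s_\chi$ be the projection of $s_\Phi$ to the $\chi$-isotypic part of $V_E\otimes\C$.
\begin{enumerate}
\item We have $b_\Phi=\sum_\chi\|s_\chi\|^2\chi/\chi(1)$. Hence $m_{\one}=g/2$, and $m_\chi=\|s_\chi\|^2/(2\chi(1))$ for $\chi\ne\one$.
\item We have $m_{\gamma\chi}=\gamma(m_\chi)$ for $\gamma\in\Gal(\Qb/\Q)$, and $m_\chi\in\Q(\chi)\cap\R$.
\item The average of $b_\Phi$ over the CM types of $E$ is $\chi_E$.
\end{enumerate}
\end{Lem}

\begin{proof}
The element $|G|^{-1}\sum_\tau\tau^{-1}\sigma\tau$ is central in $\C[G]$ and acts on the $\chi$-isotypic part by $\chi(\sigma)/\chi(1)$. This gives (i), and shows that $m_\chi$ is real. Part (ii) follows, since $m_\chi=|G|^{-1}\sum_\sigma a_\Phi(\sigma)\chi(\sigma^{-1})$ and $a_\Phi$ is $\Q$-valued. Finally, the average of $\langle\sigma s,s\rangle$ over all $s=\pm e_1\pm\dots\pm e_g$ is $\sum_i\langle\sigma e_i,e_i\rangle=\chi_E(\sigma)$.
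\end{proof}

Call an irreducible character $\chi$ \emph{admissible} if $\chi(1)=1$, or if $\Q(\chi)$ is $\Q$ or an imaginary quadratic field. By Lemma \ref{basic} and Theorem \ref{rational},
\begin{equation}\label{crit}
\text{if every $\chi$ with $s_\chi\neq0$ is admissible, then \eqref{conj} holds for $\Phi$.}
\end{equation}
In particular the conjecture holds for $E$ if all constituents of $\chi_E$ are admissible. This is the case if $V_E$ is absolutely irreducible, since $\chi_E$ is $\Q$-valued.

\subsection{The defect}\label{sec:defect}
Let $\mathcal B$ be the $\Q$-span of the functions $b_\Phi$ on $\Gal(\Qb/\Q)$, for all CM types of all CM fields. As $a_\Phi=\frac12(b_\Phi+b_\Phi(1))$, every linear relation among the $b_\Phi$ also holds among the $a_\Phi$. By Theorem \ref{known}(i) there is thus a $\Q$-linear map $h:\mathcal B\to\R$ with $h(b_\Phi)=h(\Phi)$. The right-hand side of \eqref{conj} is linear in $a_\Phi$, so it defines a second $\Q$-linear map $\hc$ on $\mathcal B$. We call
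\[
\delta=h-\hc
\]
the \emph{defect}. The conjecture for $\Phi$ says that $\delta(b_\Phi)=0$.

By Lemma \ref{basic}(iii) we have $\chi_E\in\mathcal B$, and the average of the $a_\Phi$ is $\frac12(\chi_E+g)$. The character $\chi_E$ is induced from $\varepsilon$, so its $L$-series is $L(s,\varepsilon)$ and its conductor is $D_E/D_F$. Since $\zeta'/\zeta(0)=\log2\pi$, Theorem \ref{known}(iii) says that
\begin{equation}\label{avg}
h(\chi_E)=\hc(\chi_E)=Z(E)\qquad\text{for every CM field }E.
\end{equation}

\section{A warm-up: CM types given by graphs}\label{sec:example}

Let $F_1$ be a totally real field of degree $n\ge4$ with Galois group $\mathfrak S_n$. Let $F$ be the subfield of its normal closure fixed by the stabilizer of an unordered pair, so that $g=\binom n2$. Put $E=kF$ with $k$ imaginary quadratic, and let $\eta$ be the quadratic character of $k$. Then $V_E$ is the twist by $\eta$ of the permutation module on pairs. A CM type is a choice of a sign $s_{ij}$ for each edge of the complete graph on $n$ vertices. Put $S=\sum_{i<j}s_{ij}$ and $d_i=\sum_{j\ne i}s_{ij}$.

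Let $\pi_1$ and $\pi_2$ be the permutation characters on points and on pairs. The constituents of $\pi_2$ are $\one$, $\pi_1-\one$ and $\pi_2-\pi_1$. The second is afforded by the vectors $(u_i+u_j)_{i<j}$ with $\sum u_i=0$. Such a vector has squared norm $(n-2)\sum u_i^2$, and its inner product with $s_\Phi$ is $\sum d_iu_i$. The squared norms of the three projections of $s_\Phi$ are therefore
\[
w_0=\frac{S^2}g,\qquad w_1=\frac1{n-2}\Big(\sum_id_i^2-\frac{4S^2}n\Big),\qquad w_2=g-w_0-w_1 .
\]
Now $\eta=\chi_k$, $\eta\pi_1=\chi_{kF_1}$ and $\eta\pi_2=\chi_E$. By Lemma \ref{basic}(i) and \eqref{avg}, the conjecture holds for $E$, and
\[
h(\Phi)=w_0\,Z(k)+w_1\,\frac{Z(kF_1)-Z(k)}{n-1}+w_2\,\frac{Z(E)-Z(kF_1)}{g-n}.
\]
So three averaged formulas determine all $2^g$ heights, although the number of Galois orbits of CM types tends to infinity with $n$.

\section{Dimension at most seven}\label{sec:small}

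\begin{proof}[Proof of Theorem \ref{small}]
By \eqref{crit} we may suppose that $\chi_E$ has an inadmissible constituent $\chi$. Let $d\ge2$ be its degree, $\mu$ its multiplicity, and $e=[\Q(\chi):\Q]\ge2$. As $\chi_E$ is $\Q$-valued, all $e$ conjugates of $\chi$ occur with multiplicity $\mu$. Thus $de\mu\le g\le7$, which forces
\[
\mu=1,\qquad (d,e)\in\{(2,2),(2,3),(3,2)\}.
\]
The field $\Q(\chi)$ is real. For $e=2$ this is because $\chi$ is inadmissible, and for $e=3$ because $\Q(\chi)/\Q$ is Galois of odd degree. So the isotypic projector of $\chi$ has real coefficients. Since $\mu=1$, its image $W\subseteq V_E\otimes\R$ is a real representation with character $\chi$.

The image $\overline G$ of $G$ in $\mathrm O(W)$ is finite and absolutely irreducible. It contains $-1$, the image of $c$, and it has an element of irrational trace. We now use the list of finite subgroups of $\mathrm O(2)$ and $\mathrm O(3)$.
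\begin{itemize}
\item If $d=2$, then $\overline G$ is dihedral of order $2n$ with $n$ even and $\cos(2\pi/n)\notin\Q$. So $n\ge8$. The orbit of a nonzero vector is a regular $n$-gon or has $2n\ge16$ elements.
\item If $d=3$, then $\overline G$ is the product of $\{\pm1\}$ with one of the rotation groups $\mathfrak A_4,\mathfrak S_4,\mathfrak A_5$. Only the last has irrational traces. The orbit of a nonzero vector is a regular icosahedron or has at least $20$ elements.
\end{itemize}
Send $x\in I_E$ to the projection of $e_x$ to $W$. This map is $G$-equivariant, so its image is a single orbit. The orbit is nonzero because the $e_x$ span $V_E$. Its size divides $2g\le14$ and is at least $8$, hence equals $2g$. Thus $I_E$ is identified with the vertex set of a regular $2g$-gon with $g\ge4$, or of an icosahedron. As $G$ acts faithfully on $I_E$, we conclude that $G=\overline G$.
\end{proof}

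\begin{rk}
For a field in the table there is only one Galois orbit of inadmissible constituents $\chi$, since two would require $g\ge8$. By Theorem \ref{general}(i), the defect of a CM type is then a $\Q$-linear function of the class of $m_\chi$ in $\Q(\chi)/\Q$. So for each field in the first four rows at most one identity remains to be proved, and in the last row at most two. Fields of dihedral type are studied in \cite{YY}.
\end{rk}

\section{Arbitrary dimension}\label{sec:large}

In the first three subsections we prove Theorem \ref{large}.

\subsection{Weyl groups}
Assume the hypothesis of (i). The class function $a_\Phi$ is invariant under inversion, so $a_\Phi(\sigma^t)=a_\Phi(\sigma)$ for all $t$ prime to $|G|$. Every Galois conjugate of $\chi$ has the form $\sigma\mapsto\chi(\sigma^t)$. Hence $m_{\gamma\chi}=m_\chi$ for all $\gamma$, and $m_\chi\in\Q$ by Lemma \ref{basic}(ii). Theorem \ref{rational} now applies. Weyl groups satisfy the hypothesis because all their characters are $\Q$-valued \cite[\S6.3]{GP}, and the hypothesis passes to quotients.

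\subsection{Multiply transitive groups}
Suppose that $\Gamma$ is doubly transitive, and let $\mathcal H$ be the algebra of rational $g\times g$ matrices commuting with $G$. A matrix in $\mathcal H$ has constant diagonal, and each off-diagonal entry equals the $(1,2)$ entry times a sign determined by $G$. So $\dim\mathcal H\le2$. If $\dim\mathcal H=1$, then $V_E$ is absolutely irreducible and we are done.

Otherwise $\mathcal H=\Q+\Q C$, where $C$ has zero diagonal and all other entries $\pm1$. Then $V_E\otimes\C$ is the sum of two irreducible representations, namely the eigenspaces of $C$. Their characters take values in the field generated by the two eigenvalues, which is at most quadratic. By \eqref{crit} we may assume that this field is real quadratic.

The transpose of $C$ lies in $\mathcal H$, so it equals $\pm C$. As the eigenvalues are real and nonzero, $C$ is symmetric. The eigenvalues are Galois conjugate, so they have equal multiplicity. Since $C$ has trace zero, they are $\pm\lambda$ for some $\lambda$. Thus $C^2$ is scalar, and its diagonal shows that
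\[
C^2=(g-1)I .
\]
As $\lambda$ is irrational, $g-1$ is not a square, and in particular $g\ge3$. Put $x=C_{12}$, $y=C_{13}$ and $z=C_{23}$. In the sum below each term with $l>3$ is divisible by $4$, so
\[
g-1=\sum_l(C_{1l}+C_{2l})(C_{1l}+C_{3l})\equiv2+xy+xz+yz\equiv1\pmod4 .
\]
This proves (ii).

For distinct $i,j,l$, the product $C_{ij}C_{jl}C_{li}$ depends only on the $\Gamma$-orbit of $(i,j,l)$, because the signs cancel in pairs. If $\Gamma$ is triply transitive, it follows that $(C^3)_{11}=\pm(g-1)(g-2)\ne0$. This contradicts $C^3=(g-1)C$, and proves (iii).

\subsection{Prime dimension}
Let $g=p$ be prime. By (ii) we may assume that $p$ is odd and that $\Gamma$ is not doubly transitive. Burnside's theorem \cite[\S3.5]{DM} then shows that $\Gamma=C_p\rtimes C_d\subset\mathrm{AGL}_1(\mathbb F_p)$ with $d<p-1$.

The kernel $N$ of $G\to\Gamma$ acts on each $e_i$ by a sign character $\nu_i$. The relation $\nu_i=\nu_j$ is a $\Gamma$-invariant equivalence relation on $p$ points. So the $\nu_i$ are either all distinct or all equal. In the first case a matrix commuting with $G$ is diagonal, hence scalar by transitivity, and $V_E$ is absolutely irreducible.

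In the second case $N=\{1,c\}$. The preimage of $C_p$ in $G$ is then abelian of order $2p$, so its subgroup $P$ of order $p$ is normal in $G$. The group $G$ permutes the two $P$-orbits on $I_E$, and $c$ interchanges them because $p$ is odd. Hence $E$ contains an imaginary quadratic field, and $G\cong\langle c\rangle\times\Gamma$. If $d=1$, then $G$ is abelian and Theorem \ref{known}(ii) applies. This proves (iv).

\subsection{Generic CM points on Shimura varieties}
The criterion \eqref{crit} involves only the submodule generated by $s_\Phi$. This gives a statement about generic CM points on Shimura varieties of Hodge type.

\begin{Prop}
Let $A$ have CM type $\Phi$. Suppose that its Mumford--Tate group lies in a maximal torus $\mathbf T$ of a connected reductive $\Q$-group $\mathbf G$ whose connected centre $\mathbf Z$ splits over an abelian extension of $\Q$. If the image of $\Gal(\Qb/\Q)$ in $\operatorname{Aut}X_*(\mathbf T)$ contains the Weyl group, then \eqref{conj} holds.
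\end{Prop}

\begin{proof}
The rational cocharacter module of the Mumford--Tate group is the submodule of $\Q^{I_E}$ generated by $\one_\Phi$. It contains $s_\Phi$ and embeds in
\[
X_*(\mathbf T)_\Q=X_*(\mathbf Z)_\Q\oplus\bigoplus_iR_i ,
\]
where $R_i$ is spanned by the coroots of the $i$th $\Q$-simple factor. The constituents of the first summand have degree one. Under the Weyl group, $R_i$ is a sum of pairwise non-isomorphic absolutely irreducible reflection representations, and the Galois group permutes these transitively. So $R_i$ is an absolutely irreducible Galois module defined over $\Q$. Now apply \eqref{crit}.
\end{proof}

\section{Counting the remaining fields}\label{sec:count}

We prove Theorem \ref{count}. Implied constants may depend on $g$ and $\epsilon$.

\subsection{All CM fields}
Fix a totally real field $F$ of degree $g$. It has $\gg Y$ squarefree ideals of odd norm at most $Y$ that admit a totally positive generator $\alpha$. They give distinct extensions $E=F(\sqrt{-\alpha})$ with $D_E\le4^gD_F^2Y$. At most $g$ of these extensions are isomorphic over $\Q$ to a given field. This proves the lower bound.

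\subsection{The solvable exceptions}
It remains to count the fields omitted in Theorems \ref{small} and \ref{large}(iv), and it suffices to count their normal closures $L$. Let $R$ be the product of the primes $\ell\nmid|G|$ that ramify in $L$. If $\sigma$ generates an inertia group at such a prime, then
\begin{equation}\label{tame}
v_\ell(D_E)=2g-\#\{\text{orbits of $\sigma$ on }I_E\}.
\end{equation}
In the dihedral and metacyclic cases a nontrivial element of $G$ fixes at most two points of $I_E$. So $v_\ell(D_E)\ge g-1$, and $R\le X^{1/(g-1)}$.

Let $M$ be a number field of bounded degree. By class field theory and the bound $h_M\ll D_M^{1/2+\epsilon}$ for its class number, $M$ has $O(D_M^{1/2+\epsilon}R^\epsilon)$ cyclic extensions of bounded degree that are unramified at the finite primes not dividing $R|G|$. In particular $\Q$ has $O(R^\epsilon)$ such extensions.

In the dihedral case $L$ is cyclic over a quadratic field $M$ with $D_M\ll R$. So each $R$ arises from $O(R^{1/2+\epsilon})$ fields. Summing over $R$ gives $O(X^{3/(2g-2)+\epsilon})$, which suffices because $g\ge4$.

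In the metacyclic case $L$ is the compositum of a quadratic field and a cyclic extension of degree $p$ of a cyclic field $M$ of degree $d\le(p-1)/2$. Here $p\ge5$ and $D_M\ll R^{d-1}$. So each $R$ arises from $O(R^{(d-1)/2+\epsilon})$ fields. The total is $O(X^{\theta+\epsilon})$, where
\[
\theta=\frac{d+1}{2(p-1)}\le\frac{p+1}{4(p-1)}\le\frac38 .
\]

\subsection{The icosahedral exception}
Here $L$ is the compositum of an imaginary quadratic field $k$ and the normal closure of a quintic field $K$ with group $\mathfrak A_5$. Let $\ell>5$ ramify in $L$. Formula \eqref{tame} and its analogue for $K$ give the following values.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c|c|c}
order of the image of $\sigma$ in $\mathfrak A_5$ & $1$ & $2$ & $3$ & $5$\\ \hline
$v_\ell(D_K)$ & $0$ & $2$ & $2$ & $4$\\
$v_\ell(D_E)$ & $6$ & $\ge4$ & $\ge8$ & $\ge8$
\end{tabular}
\end{center}
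Hence $D_K^2r^6\ll X$, where $r$ is the product of the primes $\ell>5$ that ramify in $k$ but not in $K$. Given $K$ and $r$, there are $O(D_K^\epsilon)$ choices for $k$. By Bhargava \cite{Bha} there are $O(Y)$ quintic fields with $D_K\le Y$. The total is therefore
\[
\ll\sum_{r\ge1}\Big(\frac X{r^6}\Big)^{1/2+\epsilon}\ll X^{1/2+\epsilon}.
\]
This completes the proof of Theorem \ref{count}.

\section{General theorem}\label{sec:general}

Recall the space $\mathcal B$ and the defect $\delta$ from Section \ref{sec:defect}. Theorem \ref{rational} is the case $b=b_\Phi$ of parts (i) and (iii) of the next result. From the earlier sections, its proof uses only Theorem \ref{known}, Lemma \ref{basic} and \eqref{avg}.

\begin{Thm}\label{general}
Let $L$ be a Galois CM field with group $G$. Let $b=\sum_\chi n_\chi\chi$ be a $\Q$-linear combination of functions $b_\Phi$ attached to CM subfields of $L$.
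\begin{enumerate}
\item If $n_\chi\in\Q$ whenever $\chi(1)>1$, then $\delta(b)=0$.
\item If every $n_\chi$ is rational, then there are rational numbers $q_j$ and CM subfields $E_j\subseteq L$, with $L/E_j$ cyclic, such that
\[
b=\sum_jq_j\chi_{E_j}\qquad\text{and}\qquad h(b)=\sum_jq_jZ(E_j).
\]
\item If $n_\chi\notin\Q$ for some $\chi$ with $\chi(1)>1$, then $b$ is not in the complex span of the characters $\chi_{E'}$ of all CM fields $E'$ and the functions $b_\Psi$ of all CM types of abelian fields.
\end{enumerate}
\end{Thm}

\begin{proof}
The function $b$ is odd, $\Q$-valued and invariant under inversion. So only odd characters occur in it, and as in Lemma \ref{basic}(ii),
\begin{equation}\label{equiv}
n_{\gamma\chi}=\gamma(n_\chi)\qquad\text{for all }\gamma\in\Gal(\Qb/\Q).
\end{equation}

For (i), write $b=b'+b''$, where $b'$ collects the terms with $\chi(1)=1$. By \eqref{equiv} and the hypothesis, $b''$ is a rational combination of sums over full Galois orbits of characters. Such a sum is $\Q$-valued. It is also invariant under $\sigma\mapsto\sigma^t$ for $t$ prime to $|G|$, since this substitution acts on characters as a Galois automorphism. By Lemma \ref{artin} below, $b''$ is a rational combination of characters $\chi_{E_j}$. Hence $b''\in\mathcal B$, and $\delta(b'')=0$ by \eqref{avg}.

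The function $b'=b-b''$ is again odd, $\Q$-valued and invariant under inversion. It factors through the abelianization of $G$. If $c$ has trivial image there, then $b'=0$. Otherwise the maximal abelian subfield of $L$ is a CM field, and by Lemma \ref{abelian} below, $b'$ is a rational combination of the functions $b_\Psi$ of its CM types. Then $\delta(b')=0$ by Theorem \ref{known}(ii). This proves (i).

For (ii), apply the argument given for $b''$ to $b$ itself, and use \eqref{avg}.

For (iii), consider any of the spanning functions. Its coefficients at Galois conjugate characters of degree greater than one are equal. Indeed, $\chi_{E'}$ is a $\Q$-valued character, and for abelian $\Psi$ these coefficients vanish. The same then holds throughout the span. By \eqref{equiv} it fails for $b$.
\end{proof}

\subsection{Two lemmas on odd functions}

\begin{Lem}\label{artin}
Let $f:G\to\Q$ be an odd class function with $f(\sigma^t)=f(\sigma)$ for all $t$ prime to $|G|$. Then $f$ is a rational combination of characters $\chi_{E'}$, where $E'$ runs over the CM subfields of $L$ with $L/E'$ cyclic.
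\end{Lem}

\begin{proof}
Artin's induction theorem, in the form of \cite[Proposition 7.6]{CMM} (see also \cite[\S13.1]{Serre}), states that a $\Q$-valued class function with this invariance is a rational combination of the permutation characters $\pi_H=\Ind_H^G\one$ with $H$ cyclic. Write $f=\sum_Hq_H\pi_H$. Since $f$ is odd,
\[
f(\sigma)=\sum_Hq_H\,\frac{\pi_H(\sigma)-\pi_H(c\sigma)}2 .
\]
If $c\in H$, then the central element $c$ acts trivially on $G/H$, and the term vanishes. If $c\notin H$, then $E'=L^H$ is a CM field with $I_{E'}=G/H$. The fraction is then the trace of $\sigma$ on the odd functions on $I_{E'}$, which is $\chi_{E'}(\sigma)$.
\end{proof}

\begin{Lem}\label{abelian}
Let $E$ be an abelian CM field with group $G$. Every odd function $f:G\to\Q$ with $f(\sigma^{-1})=f(\sigma)$ is a rational combination of the functions $b_\Psi$, where $\Psi$ runs over the CM types of $E$.
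\end{Lem}

\begin{proof}
Identify $I_E$ with $G$. Then $f=\frac14\sum_{x\in G}f(x)(e_x+e_{x^{-1}})$, so it suffices to treat the functions $e_x+e_{x^{-1}}$. If $x\in\{1,c\}$, this function is $\pm2\chi_E/g$, and Lemma \ref{basic}(iii) applies.

Otherwise choose representatives of $G/\langle c\rangle$ that include $x$ and the identity $\iota$. Write $s_\Psi=\sum_yu_ye_y$, with $y$ running over these representatives and $u_y=\pm1$. As $G$ is abelian, \eqref{bdef} reads $b_\Psi(\sigma)=\langle\sigma s_\Psi,s_\Psi\rangle$. The average of $u_\iota u_x\,b_\Psi(\sigma)$ over all choices of signs is
\[
\langle\sigma e_\iota,e_x\rangle+\langle\sigma e_x,e_\iota\rangle=e_x(\sigma)+e_{x^{-1}}(\sigma).\qedhere
\]
\end{proof}

\end{document}
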